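# 4-Loop Functional Renormalization Group for the Roughness at Depinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the 4-loop β-function for the force correlator of an elastic interface at its quasi-static depinning transition. Summed over time orderings, the diagrams of a given topology do not depend on the time delays of their response functions. Each topology therefore contributes an ordinary Euclidean integral times a combinatorial weight. We evaluate the 23 weights needed at four loops, and the three integrals that do not occur in $\phi^4$ theory. For short-range elasticity in $d=4-\epsilon$, the random-field fixed point has roughness exponent
$$\zeta=\frac{\epsilon}{3}+0.047771\,\epsilon^2-0.068354\,\epsilon^3+0.17723\,\epsilon^4+O(\epsilon^5).$$
The last coefficient is new. In $d=1$ it moves the Padé estimate from $1.08$ to $1.22$–$1.25$, while simulations give $1.25$.

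## I. Introduction

### A. Overview

An interface pulled through a random medium stays pinned until the force reaches a threshold. At the threshold it is rough, with an exponent $\zeta$ that also fixes the correlation-length exponent, $\nu=1/(2-\zeta)$. The tool for computing $\zeta$ is the functional renormalization group (FRG). Its coupling is the whole force correlator $\Delta(u)$, which develops a cusp at $u=0$.

The 1-loop theory gives $\zeta=\epsilon/3$ [1,2]. Chauve, Le Doussal and Wiese [3,4] constructed the 2-loop theory. They found that the cusp generates anomalous terms, which separate depinning from the statics and correct $\zeta$. The highest order reached since is three loops, in the statics [5] and, by Semeikin and Wiese [6], at depinning. The 3-loop correction to $\zeta$ is negative and large. To get a good estimate in $d=1$, Ref. [6] adds to the resummed series an $\epsilon^4$ term fitted to the known value in $d=0$.

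Here we compute the $\epsilon^4$ term of the series. The obstacle is the number of time-ordered diagrams, many of which contain integrals with no static counterpart. These integrals were observed to cancel at two and three loops [4,6]. A related time independence of the vertex functions was conjectured in Ref. [7]. We establish the cancellation before doing any integral, and then use it to choose convenient time orderings. The elementary step, moving the end of a line within a disorder vertex, already appears in Ref. [4].

### B. Model

We study
$$\eta\,\partial_t u_{xt}=\nabla^2u_{xt}+m^2(vt-u_{xt})+F(x,u_{xt})\tag{1}$$
at zero temperature. The force is Gaussian, with $\overline{F(x,u)F(x',u')}=\delta^d(x-x')\Delta_0(u-u')$. The effective correlator [8] is, for $u>0$,
$$\Delta_{\rm eff}(u)=\lim_{v\to0^+}\int_x\overline{F(x,u_{xt})\,F(0,u_{0,t-u/v})}^{\,c}.\tag{2}$$

In the steady state the interface only advances [9]. As in Refs. [4,6], we therefore define the perturbation theory by ordering the two times at each disorder vertex and expanding $\Delta_0$ on the positive side of its cusp. All results below are statements about the resulting formal series.

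### C. Summary of results

The β-function is given by Eqs. (7), (8) and (10). The coefficient of $\epsilon^4$ in $\zeta$ is given exactly, in terms of one-dimensional quadratures, by Eqs. (17)–(19). Its decimal value comes from evaluating these quadratures by hand (Appendix C). At lower orders the method reproduces Refs. [4,6]. We do not compute the friction, which does not enter $\zeta$. The comparison with published simulations is in Table III.

## II. Perturbation theory in the quasi-static limit

### A. Diagrams

Iterating (1) writes each force in (2) as a sum of rooted trees, with a derivative of $F$ at each *node*. The disorder average pairs the nodes, and we call each pair a *vertex*. Forgetting the arrows and the splitting of vertices leaves a connected graph $G$ with $V$ vertices, $2V-2$ edges and $\ell=V-1$ loops.

A *configuration* on $G$ restores this information. It orients the edges and attaches their ends to nodes, so that the nodes form two trees directed towards their roots. The two nodes of a vertex carry no labels.

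Each edge $e$ has a delay $t_e>0$. The time of a node is that of its root, minus the delays along the path to the root. As $v\to0$, the second tree lies entirely before the first.

A vertex is *saturated* if both its nodes lie in the same tree. Suppose $n$ lines enter a vertex, $n_-$ of them at its earlier node. The vertex then contributes $(-1)^{n_-}\Delta^{(n)}(0^+)$ if it is saturated, and $(-1)^{n_-}\Delta^{(n)}(u)$ otherwise.

Let $W_G$ be the sum over configurations of the product of these factors, and set $w_G=W_G/|{\rm Aut}\,G|$. Automorphisms include permutations of parallel edges. The arguments below remain valid if each vertex carries its own function $\Delta$.

To *flip* a line is to move its head to the other node of the same vertex, carrying along the subtree behind it.

### B. Three properties of the weights

**Property 1.** *$W_G$ takes the same value for all generic delays.*

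*Proof.* The time difference between the nodes of a saturated vertex is a sum $\sum\pm t_e$ along the tree path joining them. So $W_G$ can jump only across finitely many hyperplanes. Within one configuration, different vertices have different paths, hence different hyperplanes.

Cross a hyperplane at a generic point. A configuration whose contribution jumps there has exactly one vertex with simultaneous nodes, and $n\ge1$ lines enter that vertex. Since delays are positive, neither node descends from the other. Each of the $n$ lines can therefore be flipped without creating a cycle.

On the hyperplane these flips change no node time. Close to it, the $2^n$ configurations so obtained have the same factors at all other vertices. Their sum is proportional to $(1-1)^n=0$ on both sides, so there is no jump. ∎

Call $G$ *tight* if every set of $k\geq1$ vertices spans at most $2k-2$ edges, with equality for the whole graph.

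**Property 2.** *$W_G=0$ unless $G$ is tight.*

*Proof.* Let a set $A$ of $k$ vertices span at least $2k-1$ edges. Its $2k$ nodes then form a single subtree with a single exit. By Property 1 we may take the delays inside $A$ much shorter than all others.

If lines enter $A$ from outside, flip the first of them in some fixed order. This creates no cycle, changes no time ordering, and reverses the sign. If no line enters, $A$ is attached only by its exit line, and flipping that line reverses the sign. In both cases the configurations cancel in pairs. ∎

The delays can now be integrated freely, which gives
$$\Delta_{\rm eff}=\sum_{G\ \rm tight}I_G\,w_G[\Delta_0],\qquad I_G=\int_{q_1\dots q_\ell}\prod_e\frac1{q_e^2+m^2}.\tag{3}$$

**Property 3.** *Let $\gamma$ and $\Gamma$ be tight. Insert $\gamma$ at a vertex of $\Gamma$, reconnecting the edges of that vertex to $\gamma$ in all possible ways. The sum of the resulting weights $W_G$ equals $W_\Gamma$ with $\Delta$ replaced by $W_\gamma$ at that vertex.*

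*Proof.* Take the delays in $\gamma$ much shorter than all others. The nodes of $\gamma$ form two subtrees, one entirely earlier than the other. These act as the two nodes of the vertex of $\Gamma$.

Summing over the points where the two exits are attached is summing over the roots of $\gamma$. An external line entering a vertex that is saturated within $\gamma$ cancels against its flip. Summed over the remaining vertices of $\gamma$, it gives $\partial_u$ on the later subtree and $-\partial_u$ on the earlier one, by the Leibniz rule. These are the rules for a single vertex carrying $W_\gamma$. ∎

Finally, for $V\ge2$ a constant added to $\Delta$ drops out. It can only sit at a vertex with no incoming line, and flipping an outgoing line of that vertex cancels it. We therefore write
$$D_0=\Delta(u)-\Delta(0),\qquad D_n=\partial_u^nD_0,\qquad\sigma_n=D_n(0^+).$$

### C. Counting rule

Let $U$ be the set of unsaturated vertices. The two trees divide the edges of $G$ into connected graphs $H_1$ and $H_2$, which share exactly the vertices of $U$. In $H_i$ a vertex of $U$ has only one node, and we call it a *box*.

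Let $c(H;r)$ be the sum of $\prod_{\rm saturated}(-1)^{n_-}$ over the one-tree configurations on $H$ rooted at $r$. The proof of Property 1 shows that this integer is also independent of the delays. Then
$$W_G=\sum_{H_1,H_2}\ \sum_{r_1,r_2}(-1)^{|U|-1+\nu_2}\,c(H_1;r_1)\,c(H_2;r_2)\prod_{a\in U}D_{n_a}\prod_{a\notin U}\sigma_{n_a}.\tag{4}$$
Here $n_a=\deg a-2+\delta_{ar_1}+\delta_{ar_2}$, and $\nu_i$ is the sum of $n_a$ over the saturated vertices of $H_i$.

Terms with $\nu_1+\nu_2$ odd cancel on exchanging the trees. Terms without saturated vertices add up to
$$(-1)^\ell N_G\Big(\prod_aD_{\deg a-2}\Big)'',\tag{5}$$
where $N_G$ counts the ordered partitions of the edges into two spanning trees. The remaining terms are the anomalous ones. The integers $c(H;r)$ that they require are given in Appendix A.

## III. Renormalization program

### A. Counter-terms

In $d=4$, a connected subgraph with $k$ vertices and $E$ edges has degree of divergence $2(E-2k+2)$. The divergent subgraphs of a tight graph are thus exactly its tight subgraphs, and all of them diverge logarithmically.

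We normalize the loop measure so that the 1-loop integral has the pole $1/\epsilon$. Let $Z_G=-KR'I_G$ be the usual counter-term in minimal subtraction, with $Z_G=1$ for a single vertex. We set
$$\Delta_0=\mu^\epsilon\sum_GZ_G\,w_G[\Delta].\tag{6}$$
Substitute (6) into (3) and apply Property 3 at every vertex. The coefficient of $w_G[\Delta]$ becomes a sum over families of vertex-disjoint tight subgraphs, each replaced by its counter-term. This is the $R$-operation on the massive Euclidean integral $I_G$, and its result is finite as $\epsilon\to0$ [10].

Hence $-\mu\partial_\mu\Delta$ at fixed $\Delta_0$ is finite too. Differentiating (6) and keeping the terms without poles shows that it equals $\epsilon\Delta+\sum_Gb_Gw_G$, where
$$b_G=\ell\times(\text{coefficient of }1/\epsilon\text{ in }KR'I_G).$$
A graph with a cut vertex has a factorized counter-term without a simple pole, so it drops out. Setting $\mu=m$ and rescaling $u$ by $m^{-\zeta}$ gives
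$$-m\partial_m\Delta=(\epsilon-2\zeta)\Delta+\zeta u\Delta'+\sum_{\ell\ge1}\beta_\ell,\qquad\beta_\ell=\sum_{G:\ \ell\text{ loops}}b_G\,w_G.\tag{7}$$

### B. Up to three loops

Table I lists the graphs. We write $12$ for an edge between vertices 1 and 2, and $12^2$ for a double edge. The letters follow Ref. [6].

**Table I.** Graphs up to three loops.

| graph | edges | $w_G$ | $b_G$ |
|---|---|---|---|
| bubble | $12^2$ | $-\frac12(D_0^2)''$ | $1$ |
| hat | $12^2,13,23$ | $(D_0D_1^2)''+\sigma_1^2D_2$ | $\frac12$ |
| i | tetrahedron | $(-\frac12D_1^4+\sigma_1^2D_1^2)''-4\sigma_1^2\sigma_2D_2$ | $\frac32\zeta(3)$ |
| j | $12^2,13,23,14,24$ | $-(D_0^2D_2^2)''+2\sigma_1^2D_2^2$ | $\frac14$ |
| m | $12^2,23,34^2,41$ | $(-\frac12D_1^4+\sigma_1^2D_1^2)''+\sigma_1^2D_2^2-6\sigma_1^2\sigma_2D_2$ | $-\frac14$ |
| o | $12^2,23^2,34,41$ | $-(D_0D_1^2D_2+\sigma_1^2D_1^2)''+\sigma_1^2D_2^2$ | $-\frac14$ |
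| l | $12^2,13,23,14,34$ | $4w_{\rm o}$ | $\frac12$ |

Here and below $\zeta(n)$ is Riemann's function. The sums are
$$\beta_1=-\tfrac12(D_0^2)'',\qquad\beta_2=\tfrac12\big[D_0(D_1^2+\sigma_1^2)\big]'',\qquad\beta_3=\mathcal F''+2\sigma_1^2D_2^2,\tag{8}$$
with
$$\begin{aligned}\mathcal F={}&\tfrac18D_1^4-\tfrac74D_0D_1^2D_2-\tfrac14D_0^2D_2^2-2\sigma_1^2D_1^2+\tfrac32\sigma_1^2\sigma_2D_0\\&-\tfrac34\zeta(3)\big(D_1^4-2\sigma_1^2D_1^2+8\sigma_1^2\sigma_2D_0\big).\end{aligned}$$
This is Eq. (36) of Ref. [6] with its scheme-dependent constant $C_3$ set to $1/4$.

### C. Four loops

There are eight simple graphs on five vertices with no cut vertex and at most eight edges:

- wheel: $12,23,34,41,15,25,35,45$;
- capped tetrahedron: all six edges on $\{1,2,3,4\}$, and $15,25$;
- fan: $12,13,14,15,23,34,45$;
- book: $12,13,23,14,24,15,25$;
- subdivided tetrahedron: $13,14,23,24,34,15,25$;
- house: $12,15,25,13,34,24$;
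- $K_{2,3}$: $13,14,15,23,24,25$;
- pentagon: $12,23,34,45,51$.

We complete each to eight edges by doubling. Tightness excludes triple edges, and two double edges in one triangle. Up to isomorphism, 23 graphs remain.

Their weights are combinations of six regular and ten anomalous structures:
$$\begin{aligned}
&R_1=(D_1^4D_2)'',&&R_2=(D_0D_1^2D_2^2)'',&&R_3=(D_0D_1^3D_3)'',\\
&R_4=(D_0^2D_1D_2D_3)'',&&R_5=(D_0^2D_2^3)'',&&R_6=(D_0^3D_3^2)'',\\
&P_1=\sigma_1^2(D_1^2D_3)',&&P_2=\sigma_1^2(D_0D_2D_3)',&&P_3=\sigma_1^2D_1D_2D_3,\\
&P_4=\sigma_1^2D_2^3,&&P_5=\sigma_1^2D_0D_3^2,&&P_6=\sigma_1^2\sigma_2(D_1D_2)',\\
&P_7=\sigma_1^2\sigma_2D_2^2,&&P_8=\sigma_1^4D_4,&&P_9=\sigma_1^3\sigma_3D_2,\\
&P_{10}=\sigma_1^2\sigma_2^2D_2.
\end{aligned}\tag{9}$$
Evaluating (4) gives Table II.

**Table II.** The 4-loop graphs.

| $G$ | skeleton; doubled edges | Aut | $w_G$ | $b_G$ |
|---|---|---|---|---|
| 1 | wheel | 8 | $\frac72R_1-3P_1-4P_3-6P_4-\frac12P_8+8P_9+24P_{10}$ | $\frac52\zeta(5)$ |
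| 2 | capped tetr. | 4 | $6R_2-4P_2-4P_3-2P_4+16P_6-12P_7-8P_{10}$ | $\frac{6\zeta(3)+3\zeta(4)}8$ |
| 3 | fan; 12 | 2 | $8R_3+22P_1+4P_2-24P_3+2P_8$ | $\frac58$ |
| 4 | fan; 23 | 2 | $8R_2+20P_3+8P_4+12P_6-12P_7$ | $\frac58$ |
| 5 | fan; 13 | 2 | $8R_4+8P_2-24P_3$ | $\frac16$ |
| 6 | fan; 34 | 4 | $4R_5-8P_4$ | $\frac{11-6\zeta(3)}{24}$ |
| 7 | book; 12 | 24 | $\frac23R_6-4P_5$ | $\frac18$ |
| 8 | book; 13 | 4 | $4R_4+4P_2-12P_3-8P_5$ | $\frac{11}{24}$ |
| 9 | subdiv. tetr.; 15 | 4 | $6R_1-6P_1-24P_3-12P_4+12P_6-12P_7+16P_9+36P_{10}$ | $\frac{6\zeta(3)-3\zeta(4)}8$ |
| 10 | subdiv. tetr.; 13 | 2 | $8R_2+32P_3+8P_4$ | $\frac{5-4\zeta(3)}8$ |
| 11 | subdiv. tetr.; 34 | 8 | $2R_2+8P_3+2P_4$ | $\frac{2\zeta(3)-1}4$ |
| 12 | house; 15, 13 | 4 | $4R_3+12P_1-12P_3$ | $-\frac16$ |
| 13 | house; 15, 24 | 4 | $4R_2+10P_3+4P_4+6P_6-6P_7$ | $-\frac16$ |
| 14 | house; 15, 34 | 4 | $4R_1-4P_1-14P_3-6P_4+6P_6-18P_7+16P_9+42P_{10}$ | $-\frac16$ |
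| 15 | house; 12, 13 | 4 | $4R_4+4P_2-12P_3$ | $-\frac18$ |
| 16 | house; 12, 34 | 8 | $2R_2-4P_2-4P_3+2P_4-12P_7$ | $-\frac18$ |
| 17 | house; 13, 24 | 8 | $2R_2-2P_4+8P_6-4P_{10}$ | $\frac{6\zeta(3)-5}{24}$ |
| 18 | house; 13, 34 | 4 | $4R_2+16P_3+4P_4$ | $\frac{6\zeta(3)-5}{24}$ |
| 19 | $K_{2,3}$; 13, 23 | 16 | $R_5-2P_4$ | $\frac{\zeta(3)-1}2$ |
| 20 | $K_{2,3}$; 13, 14 | 8 | $2R_3+6P_1-6P_3-2P_5$ | $-\frac5{24}$ |
| 21 | $K_{2,3}$; 13, 24 | 8 | $2R_2-2P_3-3P_4-2P_5+10P_6-5P_{10}$ | $-\frac5{24}$ |
| 22 | pentagon; 12, 23, 34 | 16 | $R_2+4P_3+P_4$ | $\frac{1-2\zeta(3)}8$ |
| 23 | pentagon; 12, 23, 45 | 16 | $R_1-P_1-8P_3-6P_4+6P_6+4P_9+6P_{10}$ | $\frac{1-2\zeta(3)}8$ |

Graphs with no vertex of degree above four are vertex graphs of $\phi^4$ theory, and their poles are known [11]. They can be read off from the general scalar β-function, written out in Sec. 4 of Ref. [12]. There the coefficient of $G$, multiplied by its number of permutations, equals
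$$-\frac{24\,(-2)^\ell\,b_G}{2^{p}\,|{\rm Aut}\,G|},$$
where $p$ is the number of vertices of degree two.

Graphs 3, 12, 15 and 20 differ from graphs 4, 13, 16 and 21 only in the order of elements in series, so they have the same integrals. Graphs 5, 7 and 8 are computed in Appendix B.

Summing the table gives
$$\begin{aligned}
\beta_4={}&-\tfrac{13}{24}R_1+\tfrac{169}{24}R_2+\tfrac{47}{12}R_3+\tfrac83R_4+\tfrac43R_5+\tfrac1{12}R_6\\
&+\tfrac{265}{24}P_1+\tfrac{17}3P_2+\tfrac{17}2P_3+\tfrac{13}2P_4-\tfrac{10}3P_5+\tfrac52P_6-2P_7+\tfrac54P_8-\tfrac{13}6P_9-\tfrac{35}8P_{10}\\
&+\tfrac14\zeta(3)\big[17R_1+11R_2-2R_5-17P_1-12P_2-112P_3-43P_4\\
&\qquad\qquad+86P_6-72P_7+44P_9+74P_{10}\big]\\
&+\tfrac34\zeta(4)\big[-3R_1+3R_2+3P_1-2P_2+10P_3+5P_4+2P_6-8P_9-22P_{10}\big]\\
&+\tfrac54\zeta(5)\big[7R_1-6P_1-8P_3-12P_4-P_8+16P_9+48P_{10}\big].
\end{aligned}\tag{10}$$

### D. Checks of the anomalous terms

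Property 3 constrains Table II through the commutator of graph insertions [13]. For a 3-loop weight $w$, let $[w]$ be its variation along $\delta\Delta=\beta_1$, minus the variation of $\beta_1$ along $\delta\Delta=w$. Graphs with a cut vertex cancel in this difference. Counting the double edges and the vertices of degree two of each graph, we must have
$$\begin{aligned}
[w_{\rm i}]&=w_9-w_2,\\
[w_{\rm j}]&=w_6+w_8+w_{15}+w_{16}+2w_{19}-w_5-3w_7-w_{11},\\
[w_{\rm m}]&=w_{14}+2w_{23}-w_{16}-w_{17}-w_{21},\\
[w_{\rm o}]&=w_{11}+w_{12}+w_{13}+3w_{22}+w_{23}-w_{15}-w_{18}-2w_{19}-w_{20},\\
[w_{\rm l}]&=w_{12}+w_{13}+w_{14}+2(w_{17}+w_{18}+w_{20}+w_{21})-w_5-2w_6-2w_8.
\end{aligned}\tag{11}$$
The left sides follow from Table I by differentiation, using $\delta\sigma_1=-3\sigma_1\sigma_2$ and $\delta\sigma_2=-3\sigma_2^2-4\sigma_1\sigma_3$. For example,
$$[w_{\rm i}]=6R_1-6R_2-6P_1+4P_2-20P_3-10P_4-4P_6+16P_9+44P_{10}.$$
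All five identities hold, structure by structure. They were not used to obtain Table II. They involve every graph except 1, 3, 4 and 10, which are checked separately in Appendix A.

## IV. Fixed points and exponents

### A. Non-periodic disorder

We look for the fixed point that decays faster than any power, which describes the random-field class [4]. It is convenient to expand in $\zeta$ instead of $\epsilon$. Put
$$\Delta=\zeta\varphi,\qquad\varphi(0)=1,\qquad\epsilon=\zeta(3+a),\qquad a=a_1\zeta+a_2\zeta^2+a_3\zeta^3+\dots$$
In this subsection $D_n$ and $\sigma_n$ refer to $\varphi$. The fixed-point equation is
$$a\varphi+(u\varphi)'+\beta_1+\zeta\beta_2+\zeta^2\beta_3+\zeta^3\beta_4=O(\zeta^4).\tag{12}$$
At leading order $\varphi=y(u)$, where $y-\ln y=1+u^2/2$ and $y\le1$. Its first three derivatives at the origin are $-1$, $\frac23$ and $-\frac16$.

**Sum rule.** Let $\Psi(u)=\int_u^\infty\varphi$ and $\Omega(u)=\int_u^\infty\varphi''^2$. As in Refs. [4,6], we integrate (12) over $u>0$:
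$$a\Psi(0)=\zeta\sigma_1^3-\zeta^2\big[\kappa\sigma_1^3\sigma_2+2\sigma_1^2\Omega(0)\big]-\zeta^3\int_0^\infty\beta_4+O(\zeta^4),\qquad\kappa=\tfrac{15}4+6\zeta(3).\tag{13}$$
To find $a_3$ we need $\sigma_1$ and $\Psi(0)$ to second order, $\sigma_2$ and $\Omega(0)$ to first order, and $\beta_4$ only at $\varphi=y$.

**Derivatives at the origin.** Equation (12) and its derivative, taken at $u=0^+$, give
$$\begin{aligned}\sigma_1^2&=1+a+3\zeta\sigma_1^2\sigma_2-\zeta^2\big[(\tfrac{33}4+12\zeta(3))\sigma_1^2\sigma_2^2+7\sigma_1^3\sigma_3\big]+O(\zeta^3),\\3\sigma_2&=2+a+\zeta(4\sigma_1\sigma_3+6\sigma_2^2)+O(\zeta^2).\end{aligned}$$
Hence $\sigma_1^2=1+s_1\zeta+s_2\zeta^2+\dots$ and $\sigma_2=\frac23+\tau\zeta+\dots$, with
$$s_1=2+a_1,\qquad\tau=\tfrac{10}9+\tfrac13a_1,\qquad s_2=a_2+3\tau+2s_1-\tfrac{29}6-\tfrac{16}3\zeta(3).\tag{14}$$

**Shape of the fixed point.** Integrating (12) from $u$ to infinity gives
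$$(\varphi-1)\varphi'=u\varphi-a\Psi+\tfrac\zeta2\big[D_0(D_1^2+\sigma_1^2)\big]'+\zeta^2(\mathcal F'-2\sigma_1^2\Omega)+O(\zeta^3).$$
We solve this parametrically, with $\varphi=y(x)$ and $u=x+\zeta u_1(x)+\zeta^2u_2(x)+\dots$, where $u_k(0)=0$. Dividing by $\varphi$ and using $(y-1)\,dy/y=x\,dx$, we find
$$\begin{aligned}
y\,(xu_1)'&=a_1\Psi_0-\tfrac12\big[(y-1)(y'^2+1)\big]',\\
y\,\big(xu_2+\tfrac12u_1^2\big)'&=a_2\Psi_0+a_1(\Psi_1+\Psi_0u_1')+\big[(y-1)\big(y'^2u_1'+u_1'(0)\big)\big]'-\mathcal F[y]'+2\,\Omega[y].
\end{aligned}\tag{15}$$
Primes now denote $d/dx$, and $\Psi_0=\int_x^\infty y$, $\Psi_1=\int_x^\infty yu_1'$.

The sum rule is exactly the condition that the right sides vanish at $x=0$. Equations (15) then determine $u_1$ and $u_2$ uniquely. Both grow linearly at large $x$, so $\varphi$ keeps its Gaussian tail.

Write $\Psi(0)=A_0+A_1\zeta+A_2\zeta^2+\dots$ and $\Omega(0)=\Omega_0+\Omega_1\zeta+\dots$. With all integrals over $x>0$,
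$$\begin{gathered}A_0=\int y,\qquad A_k=-\int y'u_k\quad(k=1,2),\qquad\Omega_0=\int y''^2,\\\Omega_1=-\int\big(3y''^2u_1'+2y'y''u_1''\big),\qquad\Theta:=\int y''^3.\end{gathered}\tag{16}$$

**The 4-loop term.** At $\varphi=y$, the structures (9) integrate to:

| structure | integral over $u>0$ |
|---|---|
| $R_1$ | $\frac{35}{18}$ |
| $R_2,\ P_6,\ P_{10}$ | $\frac49$ |
| $R_3,\ P_1,\ P_8,\ P_9$ | $\frac16$ |
| $R_4,\ R_5,\ R_6,\ P_2$ | $0$ |
| $P_3$ | $\frac29-\frac12\Theta$ |
| $P_4$ | $\Theta$ |
| $P_5$ | $\frac23-\frac52\Omega_0+\frac32\Theta$ |
| $P_7$ | $\frac23\Omega_0$ |

For $P_5$ we used $(y-1)y'''=2y'+xy''-3y'y''$ and integrated by parts. Inserting these values in (10),
$$\begin{aligned}\mathcal B:=\int_0^\infty\beta_4[y]={}&\tfrac{13}4+\tfrac{133}6\zeta(3)-9\zeta(4)+\tfrac{130}3\zeta(5)+\big[7-12\zeta(3)\big]\Omega_0\\&+\big[\tfrac{13}4\zeta(3)-\tfrac{11}4-10\zeta(5)\big]\Theta.\end{aligned}\tag{17}$$

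**The exponent.** Order by order, (13) now reads
$$\begin{aligned}
A_0a_1&=-1,\\
A_0a_2&=-a_1A_1-\tfrac32s_1+\tfrac23\kappa-2\Omega_0,\\
A_0a_3&=-a_1A_2-a_2A_1-\tfrac32s_2-\tfrac38s_1^2+\kappa(\tau+s_1)-2(\Omega_1+s_1\Omega_0)-\mathcal B.
\end{aligned}\tag{18}$$
Inverting $\epsilon=\zeta(3+a)$ gives
$$\zeta=\frac\epsilon3-\frac{a_1}{27}\,\epsilon^2+\frac{2a_1^2-3a_2}{243}\,\epsilon^3+\frac{15a_1a_2-5a_1^3-9a_3}{2187}\,\epsilon^4+O(\epsilon^5).\tag{19}$$

The quadratures of Appendix C give $\mathcal B=59.6458$, and then $a_1=-1.289816$, $a_2=6.64579$ and $a_3=-56.161$. Thus
$$\boxed{\ \zeta=\frac\epsilon3+0.047771\,\epsilon^2-0.068354\,\epsilon^3+0.17723\,\epsilon^4+O(\epsilon^5)\ }\tag{20}$$
and
$$\nu=\frac12+\frac\epsilon{12}+0.025832\,\epsilon^2-0.010793\,\epsilon^3+0.04028\,\epsilon^4+O(\epsilon^5).\tag{21}$$
The $\epsilon^3$ coefficient in (20) agrees with the value $-0.0683544(2)$ found in a different scheme in Ref. [6].

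The coefficients grow, so the series has to be resummed. Table III shows Padé approximants that use no information other than (20).

**Table III.** Roughness exponent.

| | $d=3$ | $d=2$ | $d=1$ |
|---|---|---|---|
| 3 loops, Padé [2/1] (Ref. [6]) | 0.353 | 0.716 | 1.081 |
| 4 loops, Padé [3/1] | 0.362 | 0.769 | 1.220 |
| 4 loops, Padé [2/2] | 0.363 | 0.777 | 1.252 |
| simulations [14,15] | 0.355(10) | 0.753(2) | 1.250(5) |

The gain is largest in $d=1$. In $d=2$ the 3-loop and 4-loop values lie on opposite sides of the simulation result, and the 4-loop ones are closer. In $d=3$ all values are within its error bar. The spread between approximants should not be read as an error bound.

### B. Periodic disorder

For charge density waves one sets $\zeta=0$ in (7), and $D_0=\sigma_1u+\frac12\sigma_2u^2$ within a period [4]. All $P_k$ are then independent of $u$. The structures $R_1$, $R_2$ and $R_5$ contribute $24\sigma_2^5$, $12\sigma_2^5$ and $6\sigma_2^5$ to the flow of $\sigma_2$, and the other $R_k$ vanish. Hence
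$$\begin{aligned}-m\partial_m\sigma_2={}&\epsilon\sigma_2-3\sigma_2^2+6\sigma_2^3-\big[\tfrac{39}2+18\zeta(3)\big]\sigma_2^4\\&+\big[\tfrac{159}2+132\zeta(3)-27\zeta(4)+210\zeta(5)\big]\sigma_2^5+\dots\end{aligned}\tag{22}$$
This is the 4-loop flow of the $O(n)$ model [11] at $n=-2$, with $g=\frac32\sigma_2$ in the normalization $\beta(g)=-\epsilon g+\frac{n+8}3g^2+\dots$. The agreement is required by the mapping of Wiese and Fedorenko [16]. It checks the regular parts and symmetry factors of the sixteen $\phi^4$ graphs in Table II.

## V. Conclusion

We have obtained the flow of the disorder and the roughness exponent at depinning to four loops. Once the time orderings are summed, the anomalous terms reduce to integer counts on small graphs, and the momentum integrals are those of a Euclidean scalar theory.

The weights in Table II do not depend on the elastic kernel. For contact lines and crack fronts, only the numbers $b_G$ would have to be recomputed. The dynamical exponent is harder. Its diagrams are piecewise linear in the delays, so the argument of Sec. II does not remove their time integrals.

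## Appendix A: Evaluation of the weights

### 1. Rules

The integers $c(H;r)$ obey the following rules.

**(a)** Adjacent boxes can be merged, and a box of degree two that is not the root can be replaced by an edge. Both follow by making one delay very short. A cycle of boxes gives zero.

**(b)** A bridge points towards the root. If it enters a box, $c$ factorizes over its two sides. If it enters a saturated vertex, flipping it shows that $c=0$.

**(c)** A saturated vertex of degree two must be the root, since $\sigma_0=0$. Let $a$ be such a root, with neighbours $p$ and $q$. Its second node is a leaf, which cancels against its flip unless it enters a box. Hence
$$c(H;a)=\mathbb 1_{q\text{ box}}\,c(H-a;p)+\mathbb 1_{p\text{ box}}\,c(H-a;q).$$

**(d)** A tree with $k\ge1$ saturated vertices contributes only if $\nu_i\le2k-1$. Indeed, a line entering a saturated vertex cancels against its flip if there are only boxes behind it. Otherwise we can assign to it a saturated node behind it, with only boxes in between. This assignment is injective, and it misses at least one of the $2k$ saturated nodes.

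**(e)** Any count can be reduced to smaller ones by making the delay of one edge very long. For each direction $q\to p$ of this edge, the subtree behind it becomes a second, earlier tree rooted at $q$. One then applies (4), allotting each box to one of the two trees. The vertex $p$ must either be a box of the first tree or have a node in each tree.

Rule (d) and the parity condition leave few anomalous factors at four loops. They are $\sigma_1^2$ for $|U|=3$, $\sigma_1^2\sigma_2$ for $|U|=2$, and $\sigma_1^4$, $\sigma_1^3\sigma_3$, $\sigma_1^2\sigma_2^2$ for $|U|=1$.

### 2. The counts

Table IV gives the counts with up to three saturated vertices. These are written in lower case, and $X$ is a box.

**Table IV.** One-tree counts.

| edges of $H$ | root: $c$ |
|---|---|
| $aX^2$ | $a$: $2$ |
| $ab^2,aX,bX$ | $X$: $-2$ |
| $aX^2,ab,bX$ | $b$: $2$ |
| $ab^3$ | $a$: $-6$ |
| tetrahedron $abcX$ | $a$: $-4$; $X$: $2$ |
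| $ab^2,cX^2,ac,bX$ | $a$: $-8$; $b$: $-4$; $c$: $0$ |
| $ab^2,ac^2,bc$ | $a$: $16$; $b$: $12$ |
| $bc^2,ab,ac,aX,bX$ | $X$: $6$ |
| $ab^2,ac^2,bX,cX$ | $X$: $0$ |

As an example of rule (e), take the tetrahedron rooted at $a$, with $aX$ as the long edge. We order terms by the number of vertices that remain saturated. The direction $X\to a$ gives $-2+0+2$, and the direction $a\to X$ gives $2-4-2$. The total is $-4$.

For $|U|=1$ we need $G$ itself with a single box. There are three cases.

*The box has degree two.* It is then the root. The terms of (4) with both roots at one given vertex sum to zero at $u=0^+$: the roots can then be taken almost simultaneous, and a line entering them cancels against its flip. This fixes the count from the terms with $|U|>1$. It equals $-16$ for graphs 2, 3, 17 and 20, $-12$ for graphs 4, 10 and 18, and $-20$ for graph 21. The other graphs have no such term.

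*A saturated vertex has degree two.* Rule (c) reduces the count to Table IV.

*No vertex has degree two.* This leaves graphs 1, 9, 14 and 23. For the last three, rule (e) gives the following counts. Boxes that are neither listed nor related to a listed one by symmetry give zero.

| graph | box | roots | $c$ |
|---|---|---|---|
| 9 | 2 | 1, 3, 4, 5 | 16, 20, 20, 8 |
| 9 | 3 | 1, 2, 4, 5 | 8, 0, 4, 8 |
| 14 | 2 | 1, 3, 4, 5 | 0, 24, 12, 0 |
| 14 | 3 | 1, 2, 4, 5 | 8, 16, 0, 8 |
| 14 | 4 | 1, 2, 3, 5 | 24, 8, 0, 16 |
| 23 | 5 | 1, 2, 3, 4 | 8, 16, 16, 0 |

### 3. The wheel

We go through (4) for graph 1, which makes the largest contribution to $\mathcal B$. The hub is vertex 5.

*No saturated vertex.* There are $8$, $12$ and $8$ partitions in which the first tree has one, two and three spokes. This gives $28R_1$.

*Two adjacent rim vertices* (four choices), say 1 and 2. The other tree takes two edges of the triangle $345$. If it leaves the edge $34$, then $c=-2$ for each of the roots $3,4,5$. If it leaves $35$, then $c=2$ for the root 4. If it leaves $45$, then $c=2$ for the root 3. Only the root 5 survives in the sum, which gives $-16P_1$.

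*Two opposite rim vertices* (two choices). If they lie in the same tree, $c=-2$ for every root in $U$. This gives $-8\sigma_1^2(D_1^2D_2)''=-8P_1-32P_3-16P_4$. If they lie in different trees, each tree has $c=2$, and the two remaining spokes can be allotted in two ways. This gives $-32P_4$.

*Three saturated vertices.* Three rim vertices produce the tetrahedron of Table IV, with three possible roots, and give $96P_6$. The hub with two adjacent rim vertices has $c=6$ for each of two roots, and gives $-96P_6$. The hub with two opposite rim vertices leaves $U$ disconnected.

*The whole rim.* Take the rim delays long. The rim is then a directed cycle, with two possible orientations. Each rim line may enter either node of the next vertex, except that they cannot all enter the earlier nodes. So $c=2[(1-1)^4-1]=-2$, which gives $-4P_8$.

*The hub and three rim vertices* (four choices), say with box 4. We apply rule (e) to the edge $41$, ordering terms as before.

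| root | $1\to4$ | $4\to1$ | $c$ |
|---|---|---|---|
| 1 | $-4+2+4+6$ | $4-2+0-6$ | 4 |
| 2 | $-4+0+4+12$ | $4$ | 16 |
| 3 | $-4-6-2+12$ | $4$ | 4 |
| 5 | $-4-6-2+16$ | $4$ | 8 |

This gives $64P_9+192P_{10}$. As a check, using the edge $45$ instead yields $(0,8,0,8)+(4,8,4,0)$, with the same totals.

Adding all cases and dividing by $|{\rm Aut}\,G|=8$ gives the first row of Table II.

### 4. Check of graphs 3, 4 and 10

These graphs arise from graph l by attaching a vertex of degree two to vertices $p$ and $q$. Let $W^{rs}$ be the part of $W_{\rm l}$ with roots $r$ and $s$, and let a dot denote a sum over a root. Let $\partial_p$ differentiate the factor at $p$ if $p$ is unsaturated, and give zero otherwise. Listing the possible states of the new vertex gives
$$\begin{aligned}W_G={}&-2D_0\,\partial_p\partial_qW_{\rm l}-D_2\big[W^{pq}+W^{qp}-2W^{pq}(0^+)\big]\\&-\big[(D_1-\sigma_1)\,\partial_qW^{p\,\cdot}+(D_1+\sigma_1)\,\partial_qW^{\cdot\,p}+(p\leftrightarrow q)\big].\end{aligned}$$
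With $q=4$ and $p=1,3,2$, this reproduces rows 3, 4 and 10.

## Appendix B: The integrals 5, 7 and 8

In each of these graphs, two vertices a distance $x$ apart are joined by several chains in parallel. The overall divergence comes from $x\to0$, and $KR'I_G$ does not depend on the infrared regulator. We use this freedom as in the $R^*$ method [17].

Put $e=\epsilon/2$ and $X=(x/x_0)^{2e}$. We normalize each loop so that the massless propagator is $C=4X/x^2$. The last integration is then
$$\int_{x<x_0}C^2\,h(X)\ \longrightarrow\ \frac1{e(1-e)}\int_0^1h(X)\,dX.\tag{B1}$$
The bubble has the pole $1/e$. If $\rho$ is the coefficient of $1/e$ in $KR'I_G$, then $b_G=2^{1-\ell}\ell\rho$.

Appending a propagator to a chain amounts to inverting $-\nabla^2$. For this we need
$$\nabla^2X^n=ne\,[1+(n-1)e]\,CX^{n-1},\qquad\nabla^2(CX)=-e(1-2e)\,C^2X^0 .$$
Three chains occur:
$$\begin{aligned}
f&=\frac{1-X}e,&-\nabla^2f&=C,\\
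f_2&=\frac1{e^2}\Big[\frac{X^2}{2(1+e)}-X+\frac{1+e}2\Big],&-\nabla^2f_2&=Cf,\\
g&=\frac Ce\Big[\frac X{1-2e}-1\Big],&-\nabla^2g&=C^2\quad(x\ne0).
\end{aligned}$$

The second term in $g$ is the counter-term of its bubble. The constants in $f$ and $f_2$ are the values of these chains at $x=0$. Their finite parts depend on the infrared regulator, and we set them to zero. Their poles are fixed by finiteness at $x\neq0$.

Each remaining subtraction in $R'$ is a counter-term multiplied by at least one of these constants, so it has no simple pole. Hence $\rho$ can be read off from (B1) alone.

| graph | integrand | $e^3\int_0^1h\,dX$ | $\rho$ | $b_G$ |
|---|---|---|---|---|
| 5 | $C^2ff_2$ | $\frac1{24(1+e)}-\frac16+\frac{1+e}4$ | $\frac13$ | $\frac16$ |
| 7 | $C^2f^3$ | $\frac14$ | $\frac14$ | $\frac18$ |
| 8 | $Cgf^2$ | $\frac1{12(1-2e)}-\frac13$ | $\frac{11}{12}$ | $\frac{11}{24}$ |

The same rule applied to $C^2f$, $C^2f^2$ and $Cgf$ returns the known values $b_G=\frac12,\frac14,\frac12$ for the hat, j and l.

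## Appendix C: Quadratures

The derivatives of $y$ are explicit:
$$y'=-\frac{xy}{1-y},\qquad y''=\frac y{1-y}\Big[\frac{x^2}{(1-y)^2}-1\Big].$$
Near the origin, (15) gives
$$u_1=-0.355092\,x+0.103858\,x^2+0.015497\,x^3+\dots,\qquad u_2=0.756449\,x+\dots$$
Since $\sigma_1=-1/u'(0)$, these slopes can be compared with (14), and they agree to the digits shown.

We integrated (15) and (16) by hand, using the trapezoidal rule with step $1/4$ and end corrections. Every second grid point up to $x=4$ is listed below.

| $x$ | $y$ | $\Psi_0/y$ | $u_1$ | $u_1'$ | $\Psi_1/y$ | $\Omega[y]/y$ | $u_2$ |
|---|---|---|---|---|---|---|---|
| 0 | 1 | 0.77530 | 0 | −0.35509 | −0.1515 | 0.4475 | 0 |
| 0.5 | 0.579624 | 0.66746 | −0.14964 | −0.23959 | −0.0574 | 0.4386 | 0.2242 |
| 1 | 0.301710 | 0.56977 | −0.23605 | −0.10317 | 0.0182 | 0.4016 | 0.1173 |
| 1.5 | 0.136964 | 0.48392 | −0.25114 | 0.04279 | 0.0706 | 0.3296 | −0.3257 |
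| 2 | 0.052469 | 0.41111 | −0.19546 | 0.17543 | 0.0983 | 0.2292 | −1.0519 |
| 2.5 | 0.016431 | 0.35151 | −0.08223 | 0.26956 | 0.1048 | 0.1271 | −1.9556 |
| 3 | 0.004104 | 0.30399 | 0.06604 | 0.31616 | 0.0983 | 0.0535 | −2.928 |
| 3.5 | 0.000805 | 0.26647 | 0.22809 | 0.32796 | 0.087 | 0.0167 | −3.907 |
| 4 | 0.000123 | 0.23664 | 0.39143 | 0.32405 | 0.076 | 0.0038 | −4.877 |

The results are
$$\begin{gathered}A_0=0.775304,\qquad A_1=-0.151515,\qquad A_2=-0.04470,\\\Omega_0=0.447508,\qquad\Omega_1=0.48745,\qquad\Theta=0.230097.\end{gathered}$$
The values of $A_0$ and $\Omega_0$ agree with those of Ref. [6]. Doubling the step changes each of the other four numbers by at most $2\times10^{-4}$, and the last coefficient in (20) by less than $10^{-5}$. This is an estimate of the quadrature error, not a rigorous bound.
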